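# Optimal Codes Without a Threshold Effect: Gaussian Source Broadcast Under Bandwidth Compression

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian source is broadcast over a Gaussian channel with $b<1$ channel uses per sample, and the strongest user is required to attain its Shannon limit exactly. In the known hybrid schemes this requirement leaves every weaker user with distortion at least $1-b$, at any power. We construct nonlinear codes that meet the requirement and keep every weaker user within a factor $4$ of its own Shannon limit, for any number of users and at any power. We then determine the optimum at high signal-to-noise ratio. For two users with noise variance ratio $r$, the least ratio of their distortions tends to $1+b(r-1)$ if $r\le2$, and to $b+(r-1)^b$ if $r\ge2$. The weak user thus loses at most about half a decibel. The codes combine a Gaussian random field with a folded linear map, and the converse holds at every power.

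**Index Terms:** Bandwidth compression, Gaussian broadcast channel, joint source-channel coding, threshold effect.

## I. Introduction

A source code followed by a channel code attains the least possible distortion at one noise level, and collapses when the noise is slightly stronger. For a Gaussian source and channel of equal bandwidth, uncoded transmission avoids this *threshold effect* and is optimal at all noise levels [1]. It is much less clear what is possible when the bandwidths differ. The same question arises for other sources and channels [2], [3].

The question is usually posed as broadcasting one source to users with different noise levels. Hybrid digital-analog schemes were given in [4]–[8]. Reznic, Feder and Zamir [6] derived an outer bound for two users. Tian, Diggavi and Shamai [9] extended it to $K$ users and showed that separation is within a factor $K$ of the optimum. Under bandwidth compression, however, this outer bound reduces to the individual point-to-point bounds [10].

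The gap between the bounds is most severe at the *strong-user-optimal point* studied in [4], [5], [7], where the best user may lose nothing. The approximations in [9] do not settle this point, since they relax that user's distortion as well. Under compression the known schemes give the weak user a distortion of at least $1-b$ there (see Section V), while the lower bound decays as $P^{-b}$ in the power $P$. One might expect the schemes to be closer to the truth. The codeword of a capacity-achieving code, seen below its design signal-to-noise ratio (SNR), is as hard to estimate as white Gaussian noise [11].

In this work we show that $P^{-b}$ is the correct order, and we find the exact constant for every $b<1$ and every ratio of noise variances.

The weak user in our scheme decodes nothing. The source and channel codebooks are drawn jointly, so that nearby channel codewords describe nearby source vectors, although each codebook alone is essentially Gaussian. A Gaussian random field supplies this coupling at large distances. A folded linear map supplies the sharp constant at the scale of the noise.

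Several ingredients have precedents. Folded curves for bandwidth compression go back to Shannon [12]. Random fields with polynomial covariance have been studied as encoders [13], [14], whereas here they serve as decoders. We turn the coupling into a code by hybrid coding [15], [16]. The converse adapts the argument behind Costa's concavity of entropy power [17] to a direction in which one SNR rises and another falls. It also uses Wasserstein continuity of entropy, in the manner of [18].

Section II states the problem and two lemmas. The results appear in Section III and are proved in Section IV. Section V shows that a nonlinear receiver is necessary, and Section VI describes what remains open.

## II. Problem Definition and Review

The source is $S\sim\mathcal N(0,I_m)$. An encoder maps it to $X\in\mathbb R^n$ with $\mathbb E|X|^2\le nP$. User $k$ observes
$$Y_k=X+Z_k,\qquad Z_k\sim\mathcal N(0,N_kI_n),\qquad N_1>\dots>N_K>0,$$
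and forms an estimate $\hat S_k$. Throughout, $0<b<1$ and logarithms are natural.

**Definition 1.** A vector $(D_1,\dots,D_K)$ is *achievable* if for every $\epsilon>0$ and all large $m$ there is a code with $n\le bm$ and $\frac1m\mathbb E|S-\hat S_k|^2\le D_k+\epsilon$ for all $k$. The closed set of achievable vectors is $\mathcal D(P,b)$.

By padding we may take $n=\lfloor bm\rfloor$. We may also take the channel to be physically degraded. The Shannon limit of user $k$ is
$$\delta_k=(1+P/N_k)^{-b}.$$

**Definition 2.** For $K=2$, the weak user's distortion at the strong-user-optimal point is
$$\Delta(P)=\min\{D_1:(D_1,\delta_2)\in\mathcal D(P,b)\}.$$

We write $\varphi(\cdot\,;\mu,V)$ for a Gaussian density, $\varphi$ for the standard one, and $\mathrm{KL}$ for relative entropy. We put $\mathrm{mmse}(A|B)=\mathbb E|A-\mathbb E[A|B]|^2$. Talagrand's inequality [19] states that any law $Q$ can be coupled with $\mathcal N(\mu,\sigma^2I)$ at mean squared distance at most $2\sigma^2\,\mathrm{KL}(Q\|\mathcal N(\mu,\sigma^2I))$.

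The next two lemmas are proved in the Appendix. The first is the hybrid coding theorem of [15], [16], applied to a slightly perturbed source.

**Lemma 1.** Let $\tilde S\in\mathbb R^m$, $W$ and $X\in\mathbb R^n$ be jointly distributed, with $n\le bm$ and $\mathbb E|X|^2\le nP$. Let $\eta=\frac2m\mathrm{KL}(P_{\tilde S}\|\varphi)<\infty$, and suppose that
$$I(\tilde S;W)<I(W;Y_K).$$
Put $e_K=\frac1m\mathrm{mmse}(\tilde S|W,Y_K)$, and $e_k=\frac1m\mathrm{mmse}(\tilde S|Y_k)$ for $k<K$. Then the distortions $(\sqrt{e_k}+\sqrt\eta)^2$ are achievable.

**Lemma 2.** Let $A\in\mathbb R^n$ and $T\in\mathbb R^m$ be jointly distributed and square integrable. Let $Z,G$ be independent standard Gaussian noises, and put
$$A_t=\sqrt tA+Z,\qquad \mathcal I(t,s)=\tfrac2mI(A,T;A_t,\sqrt sT+G).$$
For $0<t'<t$ and $s>0$,
$$e^{\mathcal I(t',s)-\mathcal I(t,0)}\le\max\Big\{1,\ 1+\frac{s\,\mathrm{mmse}(T|A_t)-(t-t')\,\mathrm{mmse}(A|A_t)}m\Big\}.$$

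## III. Main Results

**Theorem 1.** Fix $b\in(0,1)$ and $r=N_1/N_2>1$. Then
$$\lim_{P\to\infty}\frac{\Delta(P)}{\delta_2}=c(b,r):=\begin{cases}1+b(r-1),&r\le2,\\[2pt] b+(r-1)^b,&r\ge2.\end{cases}$$

Since $\delta_1/\delta_2\to r^b$, this gives the exact price the weak user pays for the optimality of the strong one.

**Corollary 1.** For every $r>1$,
$$1<\lim_{P\to\infty}\frac{\Delta(P)}{\delta_1}\le\big(1+b^{1/(1-b)}\big)^{1-b},$$
with equality on the right at $r=1+b^{-1/(1-b)}$.

For $b=1/2$ the worst loss is $\sqrt5/2$, or $0.48$ dB. Numerically, the worst loss over all $b$ is about $0.51$ dB.

The absence of a threshold effect requires neither high power nor few users.

**Theorem 2.** For every $K$ and $P$, the following distortions are achievable:
$$D_K=\delta_K,\qquad D_k=1-(1-\delta_K)(1-\delta_k)^3\quad(k<K).$$
In particular $D_k\le\delta_K+3\delta_k\le4\delta_k$.

Theorem 1 follows from an outer bound valid at all powers and a sharper inner bound at high power.

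**Theorem 3.** Let $a=\frac{P+N_2}{P+N_1}$, $R=\frac{1+P/N_2}{1+P/N_1}$ and $u=\max\{1,R-a\}$. Then
$$\Delta(P)\ge\delta_2\,[\,u^b+b(R-u)\,].$$

The bracket is the tangent to $x^b$ at $u<R$, evaluated at $R$. The bound is therefore strictly larger than $\delta_2R^b=\delta_1$.

**Proposition 1.** Fix the noise variances, $\ell\in(0,1)$ and $\epsilon>0$, and let $r_k=N_k/N_K$. For all large $P$ there is an achievable vector with $D_K=\delta_K$ and
$$D_k/\delta_K\le b+b\ell(r_k-1)+(1-b)\ell^{-b/(1-b)}+\epsilon\qquad(k<K).$$

When all $r_k\le2$, the choice $\ell\uparrow1$ is best for every user at once.

**Corollary 2.** If $N_1\le2N_K$, the set of vectors $(D_k/\delta_K)_{k<K}$ achievable with $D_K=\delta_K$ converges, as $P\to\infty$, to the orthant $\{x:x_k\ge1+b(r_k-1)\text{ for all }k<K\}$.

## IV. Proof of the Main Results

We first describe the random field construction and prove Theorem 2. We then prove the outer bound, and finally refine the construction until it meets that bound. The symbol $o(\cdot)$ refers to $m\to\infty$ with all other parameters fixed.

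### A. A Simple Inner Bound

Let $\kappa(\rho)=\sum_{i\ge1}w_i\rho^i$ with $w_i\ge0$ and $\kappa(1)=1$. Define a random map $\Gamma=\sum_i\sqrt{w_i}\,\Gamma_i$ from $\mathbb R^n$ to $\mathbb R^m$. Here each coordinate of $\Gamma_i(x)$ is the inner product of $(x/|x|)^{\otimes i}$ with an independent standard Gaussian tensor. The coordinates of $\Gamma$ are independent Gaussian fields with covariance $\kappa(\rho(x,x'))$, where $\rho(x,x')$ is the cosine of the angle between $x$ and $x'$.

Let $U\in\mathbb R^n$ be a centered isotropic Gaussian vector and $\xi\sim\mathcal N(0,I_m)$, with $U,\xi,\Gamma$ independent. We use auxiliary sources of the form
$$\tilde S=B\,\Gamma(U)+\Phi(U)+\Sigma^{1/2}\xi.\tag{1}$$
The matrices $B$ and $\Sigma\succeq\gamma I$ are diagonal, with $\gamma>0$ fixed. The map $\Phi$ is deterministic, and $\Phi(U)$ is centered Gaussian with covariance $I-B^2-\Sigma$.

Averaged over $\Gamma$, the vector $\tilde S$ is standard Gaussian. We need this to remain nearly true for a fixed $\Gamma$. Let $q$ be the density of $\tilde S$ given $\Gamma$. For an independent copy $U'$ of $U$, write $\rho=\rho(U,U')$ and $\kappa=\kappa(\rho)$, and put
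$$\Lambda=\varphi\big(\tilde S;\ \kappa B\,\Gamma(U)+\Phi(U'),\ \Sigma+(1-\kappa^2)B^2\big).\tag{2}$$
Let $\mathbb E'$ denote expectation over $U'$ alone.

**Lemma 3.** Let $\mathcal T\subset\mathbb R^n$ satisfy $\Pr(U\in\mathcal T)\to1$, and put $Q=\mathbb E'[\mathbf 1_{\mathcal T}(U')\Lambda]$. If $Q\le e^{o(m)}\varphi(\tilde S)$ with probability tending to one, then $\mathbb E\,\mathrm{KL}(q\|\varphi)=o(m)$.

*Proof.* Let $q_1$ and $q_0$ be the densities of $\tilde S$ given $\Gamma$ and, respectively, $U\in\mathcal T$ and $U\notin\mathcal T$. By convexity,
$$\mathbb E\,\mathrm{KL}(q\|\varphi)\le\mathbb E\Big[\mathbf 1_{\mathcal T}(U)\log\frac{q_1(\tilde S)}{\varphi(\tilde S)}\Big]+\mathbb E\Big[\mathbf 1_{\mathcal T^c}(U)\log\frac{q_0(\tilde S)}{\varphi(\tilde S)}\Big].$$
Both logarithms are at most $\frac m2\log\frac1\gamma+\frac12|\tilde S|^2$, which is uniformly integrable after division by $m$. The second term is thus at most $o(m)$.

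Given $\Gamma(U)$, the vector $\Gamma(U')$ has law $\mathcal N(\kappa\Gamma(U),(1-\kappa^2)I)$. Jensen's inequality, conditionally on $(U,\Gamma(U),\xi)$, therefore lets us replace $q_1(\tilde S)$ in the first term by $Q/\Pr(U\in\mathcal T)$. The resulting logarithm has the same uniformly integrable upper bound, and the hypothesis finishes the proof. ∎

When the lemma applies, with probability tending to one the field satisfies
$$\mathrm{KL}(q\|\varphi)=o(m),\qquad h(q)\le\tfrac m2\log(2\pi e)+o(m).\tag{3}$$
The second statement holds because Talagrand's inequality bounds the second moment of $q$ by $m+o(m)$. We also use the standard spherical cap bound
$$\Pr(\rho\ge t\mid U)\le(1-t^2)^{(n-1)/2},\qquad 0\le t\le1.\tag{4}$$

*Proof of Theorem 2.* Fix $\gamma\in(\delta_K,1)$. Take
$$X=W=U\sim\mathcal N(0,PI_n),\qquad\Phi=0,\qquad\Sigma=\gamma I,\qquad B=\sqrt{1-\gamma}\,I,$$
and
$$\kappa=z^3,\qquad z(\rho)=1-(1-\rho)^b.$$
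The Taylor coefficients of $z$ are nonnegative because $b<1$.

Let $\mathcal T=\mathbb R^n$ and $\theta=1-\gamma$. By the law of large numbers, $\frac2m\log(\Lambda/\varphi(\tilde S))$ converges in probability, uniformly in $\kappa\in[-1,1]$, to the continuous function
$$\psi(\kappa)=-\log(1-\theta\kappa^2)+\frac{2\theta\kappa(1-\kappa)}{1-\theta\kappa^2}\le-\log(1-\kappa^2)+\frac{2|\kappa|}{1+|\kappa|}.$$
Partition $[-1,1]$ into short intervals and apply (4). The hypothesis of Lemma 3 then holds provided that
$$b\log(1-\rho^2)+\psi(\kappa(\rho))\le0\qquad(|\rho|<1).$$

The bound on $\psi$ increases with $|\kappa|$, and $|\kappa(\rho)|\le\kappa(|\rho|)$, so we may take $\rho\ge0$. By concavity, $(1+\rho)^b\le2-(1-\rho)^b=1+z$. Hence $(1-\rho^2)^b\le1-z^2$, and the left side is at most
$$-\log(1+z^2+z^4)+\frac{2z^3}{1+z^3}.$$
This is nonpositive, since $z^2+z^4\ge2z^3$ and $\log(1+x)\ge2x/(2+x)$ for $x\ge0$. Thus (3) holds.

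For large $m$ it follows that
$$I(\tilde S;W)\le\tfrac m2\log\tfrac1\gamma+o(m)<\tfrac n2\log(1+P/N_K)=I(W;Y_K),$$
and clearly $e_K=\gamma$.

For $k<K$ let $\sigma^2=P/(P+N_k)$. User $k$ uses the estimate $\sqrt\theta\sum_i\sqrt{w_i}\,\sigma^i\Gamma_i(Y_k)$. Since $\rho(U,Y_k)\to\sigma$, its error per coordinate, averaged over $\Gamma$, is
$$\gamma+\theta\big[1-2\mathbb E\kappa(\sigma\rho(U,Y_k))+\kappa(\sigma^2)\big]\longrightarrow1-\theta(1-\delta_k)^3.$$
Given $\Gamma$, this error is an average of $m$ independent variables with bounded second moments, one for each coordinate of $\Gamma$. It therefore converges in probability.

One realization of $\Gamma$ thus serves all users. Apply Lemma 1, let $m\to\infty$, and then let $\gamma\downarrow\delta_K$. ∎

### B. An Outer Bound

The idea is that an optimal strong user sees the source as its own estimate plus white Gaussian noise. The source is then a second Gaussian observation of a function of $Y_2$, and Lemma 2 compares it with $Y_1$.

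*Proof of Theorem 3.* Take a sequence of codes approaching $(\Delta(P),\delta_2)$, and put
$$T=\mathbb E[S|Y_2],\qquad D=\tfrac1m\mathrm{mmse}(S|Y_2),\qquad d=\tfrac1m\mathrm{mmse}(S|Y_1),\qquad \nu=N_1-N_2.$$
Let $\mathsf N(Y)=e^{2h(Y)/n}/(2\pi e)$ and $\eta=\frac2m\mathbb E\,\mathrm{KL}(P_{S|Y_2}\|\mathcal N(T,DI))$. Then
$$\log\frac1D+\eta=\frac2mI(S;Y_2)\le\frac nm\log\frac{\mathsf N(Y_2)}{N_2}\le\log\frac1{\delta_2}.$$
Consequently
$$D\to\delta_2,\qquad\eta\to0,\qquad\mathsf N(Y_2)\to P+N_2.\tag{5}$$

Apply Talagrand's inequality conditionally on $Y_2$. It gives a standard Gaussian vector $G$, independent of $Y_2$, such that $S'=T+\sqrt DG$ satisfies $\mathbb E|S-S'|^2\le mD\eta$.

Fix $\theta\in(0,1)$. Let $Y'$ be $Y_2$ plus independent Gaussian noise of variance $\nu/\theta$, and let $g(\cdot|y')$ be the conditional density of $S'$ given $Y'=y'$. This density is a mixture of Gaussians with covariance $DI$. Therefore $\log g(s|y')+|s|^2/(2D)$ is convex in $s$, and
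$$\nabla\log g(S'|Y')=-\mathbb E[G|S',Y']/\sqrt D.$$
Using the tangent plane at $S'$ and the Cauchy–Schwarz inequality,
$$h(S|Y')\le-\mathbb E\log g(S|Y')\le h(S'|Y')+m(\sqrt\eta+\eta/2).\tag{6}$$

Now apply Lemma 2 with $A=Y_2$, $t=1/\nu$, $t'=\theta/\nu$ and $s=1/D$. By (6),
$$h(Y',S')\ge h(S)+h(Y'|S)-o(m),\qquad h(Y'|S)=\tfrac n2\log\big(2\pi e(N_2+\nu/\theta)\big).$$
Together with the power constraint, this gives
$$\mathcal I(t',s)\ge\log\frac1{\delta_2}+b\log\Big(1+\frac{\theta N_2}\nu\Big)-o(1),\qquad\mathcal I(t,0)\le b\log\frac{P+N_1}\nu.$$
Put $x=a(r-1+\theta)$. The left side in Lemma 2 is then at least $x^b-o(1)$.

For the right side, degradedness gives $\mathrm{mmse}(T|Y_1)=m(d-D)$. The maximum entropy bound and (5) give
$$\mathrm{mmse}(Y_2|Y_1)\ge\frac{n\,e^{2h(Y_2|Y_1)/n}}{2\pi e}=n\nu\frac{\mathsf N(Y_2)}{\mathsf N(Y_1)}\ge n\nu\,(a-o(1)).$$
Since $R=ar$, we have $a(1-\theta)=R-x$. In the limit,
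$$x^b\le\max\{1,\ \Delta(P)/\delta_2-b(R-x)\}\qquad\text{for all }x\in(R-a,R).$$
Let $x$ decrease to $u$. Along the way $x^b>1$, so the second entry of the maximum is the relevant one, and the theorem follows. ∎

### C. The High-SNR Characterization

*Proof of Proposition 1.* Scale so that $N_K=1$. Put $p=\ell/(1-\ell)$ and fix $v>\ell^{-b/(1-b)}$. Let $\varepsilon>0$ be small enough that
$$20\varepsilon<\log(\ell^bv^{1-b}).\tag{7}$$
Large constants are chosen in the following order: an integer $j$ depending only on $b$, then $L$, then $M$, then $P$. Finally take any $\gamma\in(\delta_K,2\delta_K)$ and let $m\to\infty$. The lower bounds required of $P$ do not depend on this choice of $\gamma$. Let $U\sim\mathcal N(0,(P-p)I_n)$.

**1) A folded map with Gaussian output.** We construct an even, continuous, piecewise linear function $f$ with slopes $\pm1$, whose folds are at least $M$ apart. We also construct a constant $A$ independent of $P$, and an even function $F$, such that for large $P$
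$$F(U_i)\sim\mathcal N(0,A^2),\qquad\mathbb E(F(U_i)-f(U_i))^2<\varepsilon^2.\tag{8}$$

A $\mathcal N(0,A^2)$ variable is the product of $A\chi_3$ and an independent uniform variable on $[-1,1]$. For large $A$, the variable $A\chi_3$ is within $\varepsilon/2$ in $L^2$ of a variable with finitely many values $a_i\ge M$. Its probabilities may be taken proportional to $n_ia_i$ with integers $n_i$.

Concatenate $n_i$ copies of the unit-speed path $0\to a_i\to-a_i\to0$ for each $i$. Repeat the result periodically on $[0,\infty)$ and extend it evenly. This defines $f$.

As $P\to\infty$, $|U_i|$ modulo the period tends to the uniform law in total variation. The law of $f(U_i)$ is therefore eventually within quadratic Wasserstein distance less than $\varepsilon$ of $\mathcal N(0,A^2)$. That law has no atoms, so composing $f$ with the increasing transport map gives $F$ satisfying (8). For the same reason, for large $P$,
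$$\Pr(U_i\text{ is within }\sqrt M\text{ of a fold})<3/\sqrt M.\tag{9}$$

**2) The code.** Put $\lambda=L/P$ and
$$\kappa=z^j,\qquad z(\rho)=1-\frac{(1-\rho+\lambda)^b-\lambda^b}{(1+\lambda)^b-\lambda^b}.$$
Again $z(0)=0$, $z(1)=1$, and the Taylor coefficients are nonnegative.

Let $G\in\mathbb R^n$ and $H,H'\in\mathbb R^{m-n}$ be independent standard Gaussian vectors. With functions and products applied coordinatewise, define
$$X=U+\sqrt p\,G,\qquad W=(U,H),$$
$$\tilde S=B\,\Gamma(U)+\sqrt\gamma\begin{pmatrix}\sqrt\ell\,F(U)+\sqrt{1+p}\,f'(U)G\\[2pt] \sqrt{v-1}\,H+H'\end{pmatrix}.$$
This has the form (1), with
$$\Phi=(\sqrt{\ell\gamma}F,\,0),\qquad\Sigma=\gamma\,\mathrm{diag}\big((1+p)I_n,\ vI_{m-n}\big).$$
The matrix $B$ is chosen to make the total covariance $I$. For large $P$ we have $\frac12I\preceq B^2\preceq I$.

**3) Covering the source.** We verify the hypothesis of Lemma 3. Let $\mathcal T$ consist of the vectors $y\in\mathbb R^n$ such that

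- $\big||y|^2/n-(P-p)\big|\le n^{-1/3}$ and $\sum_iy_i^4\le4|y|^4/n$;
- $|F(y)|^2\le2nA^2$ and $|F(y)-f(y)|^2\le n\varepsilon^2$;
- at most $3n/\sqrt M$ coordinates lie within $\sqrt M$ of a fold.

This set is invariant under sign changes of the coordinates, and its probability tends to one. We work on the event that $U\in\mathcal T$, that $|\tilde S|^2=m+o(m)$, and that the squared norms and inner products of the two blocks of $\Gamma(U)$ and $\xi$ are within $o(m)$ of their means. In particular $\varphi(\tilde S)=(2\pi e)^{-m/2}e^{o(m)}$.

Let $t_0=22^{-1/b}$, and split $Q$ into three parts according to the value of $t=1-\rho$.

*Far points: $t>t_0$.* We have $|z(\rho)|\le|\rho|$. Also $z$ is increasing, and $|z(-1)|\to2^b-1<b$ as $\lambda\to0$. Hence, for large $P$,
$$|\kappa|\le\vartheta^{\,j-2}\rho^2,\qquad\vartheta=\max\{1-t_0,b\}<1.$$
Let $\Lambda_0$ be (2) with $\kappa=0$. For $|\kappa|\le\frac12$ the covariance in (2) lies between $\frac14I$ and $I$, and $\tilde S$, $\Gamma(U)$, $\Phi(U')$ have squared norms at most $2m$. Thus $\log\Lambda\le\log\Lambda_0+Cm|\kappa|$ for an absolute constant $C$. Choose $j$ with $\vartheta^{\,j-2}\le\min\{\frac12,\frac b{20C}\}$. Then
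$$\Lambda\le\Lambda_0\,e^{n\rho^2/16}.$$

Condition on the absolute values of the coordinates of $U'$. This fixes $\Lambda_0$, because $F$ is even. It makes $\rho$ a sum $\sum_i\pm\alpha_i$ with independent signs. The fourth-moment condition in $\mathcal T$ and the Cauchy–Schwarz inequality give $\sum_i\alpha_i^2\le4/n$. Such a sum is sub-Gaussian, so the conditional mean of $e^{n\rho^2/16}$ is at most $(1-\frac n8\sum_i\alpha_i^2)^{-1/2}\le\sqrt2$.

Finally, $\mathbb E'\Lambda_0=\varphi(\tilde S)$ exactly, by (8). The far part of $Q$ is at most $\sqrt2\,\varphi(\tilde S)$.

*Intermediate points: $\lambda<t\le t_0$.* Here $1-z\ge(t+\lambda)^b-\lambda^b\ge(2^b-1)t^b$. Require also $j\ge22/(2^b-1)$. Then
$$1-\kappa\ge\tfrac12\min\{1,\ j(1-z)\}\ge11t^b.$$
The covariance in (2) is at least $\frac12(1-\kappa)I$, so
$$\Lambda/\varphi(\tilde S)\le\big(2e/(11t^b)\big)^{m/2}e^{o(m)}.$$
By (4), the event $1-\rho\le t$ has probability at most $(2t)^{bm/2}e^{o(m)}$. Since $2^b\cdot2e<11$, a fine partition of $[\lambda,t_0]$ shows that this part of $Q/\varphi(\tilde S)$ is exponentially small.

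*Near points: $t\le\lambda$.* Here $|U'-U|^2\le3Ln$. Rounding $\kappa$ to a multiple of $1/m$ changes $\log\Lambda$ by $O(1)$. At the cost of a factor $O(m)$ we may therefore treat $\kappa$ as a constant in $[0,1]$. The density $\Lambda$ factors over the two blocks.

In the last $m-n$ coordinates, the residual is the corresponding block of $(1-\kappa)B\Gamma(U)+\sqrt{v\gamma}\,\xi$. Its squared norm is at least $(m-n)v\gamma-o(m)$. Maximizing over the variance bounds this factor by
$$(2\pi e\,v\gamma)^{-(m-n)/2}e^{o(m)}.\tag{10}$$

The other factor equals $(\ell\gamma)^{-n/2}\varphi(w;F(U'),VI)$, where $w$ and $V\ge1$ do not depend on $U'$. For $y\in\mathcal T$, the inequality $|w-f|^2\le(1+\varepsilon)(|w-F|^2+|F-f|^2/\varepsilon)$ gives
$$\varphi(w;F(y),VI)\le e^{\varepsilon n}\varphi\big(w;f(y),(1+\varepsilon)VI\big).$$
On $\mathcal T$ the density of $U'$ is $(2\pi e(P-p))^{-n/2}e^{o(m)}$. Moreover,
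$$\mathbf 1\{|y-U|^2\le3Ln\}\le e^{3\varepsilon n}e^{-\varepsilon|y-U|^2/L}.$$
After these replacements, the integral over $y$ is bounded by the product of the one-dimensional integrals
$$I_i=\int e^{-\varepsilon(y-U_i)^2/L}\,\varphi\big(w_i;f(y),(1+\varepsilon)V\big)\,dy.$$

Since $|f'|=1$, the Gaussian factor integrates to at most one on each linear piece of $f$. If $U_i$ is at distance $d_i$ from the nearest fold, then
$$I_i\le1+2\sum_{h\ge0}e^{-\varepsilon(d_i+hM)^2/L}.$$
For large $M$ this is at most $4$ always, and at most $e^\varepsilon$ when $d_i>\sqrt M$. So $\prod_iI_i\le e^{\varepsilon n}4^{3n/\sqrt M}\le e^{2\varepsilon n}$.

Combining these estimates with (10), the near part satisfies
$$\frac2m\log\frac{Q_{\rm near}}{\varphi(\tilde S)}\le-\log(\ell^bv^{1-b})-\log\big(\gamma(P-p)^b\big)+12\varepsilon+o(1).$$
For large $P$ this is negative, by (7) and $\gamma>(1+P)^{-b}$.

All three parts are now bounded, so Lemma 3 applies and (3) holds.

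**4) The strong user.** By (3), for large $m$,
$$I(\tilde S;W)\le\frac m2\log\frac1\gamma-\frac n2\log(1+p)+o(m)<\frac n2\log\frac{1+P}{1+p}=I(W;Y_K).$$
Given $W$ and $Y_K$, each coordinate of $G$ has variance $1/(1+p)$, and $H'$ is unobserved. Hence $e_K=\gamma$.

**5) The other users.** User $k$ uses the estimate
$$B\,\Gamma(Y_k)+\big(\sqrt{\ell\gamma}\,f(Y_k),\,0\big).$$

Consider first the error in the field term. The cosine $\rho(U,Y_k)$ converges to a value at least $1-(p+r_1)/P$. For $\rho\ge0$ and small $\lambda$ we have $1-\kappa(\rho)\le2j\lambda^{b-1}(1-\rho)$. Averaged over $\Gamma$,
$$\tfrac1m\mathbb E|\Gamma(U)-\Gamma(Y_k)|^2\le4j(p+r_1)L^{b-1}P^{-b}+o(1).$$
Choose $L$ so that $32Kj(p+r_1)L^{b-1}\le\varepsilon^2$. By Markov's inequality, with probability at least $\frac12$ over $\Gamma$ these errors are at most $\varepsilon^2\gamma$ for all $k$. Fix such a field that also satisfies (3).

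Next write $E=\sqrt p\,G+Z_k$, so that $Y_k=U+E$. In each coordinate,
$$|f(U_i+E_i)-f(U_i)-f'(U_i)E_i|\le2|E_i|\,\mathbf 1\{|E_i|\ge d_i\}.$$
By (9), the mean square of the right side is at most $\varepsilon^2$ for large $M$. Using also (8), the estimation error equals
$$\sqrt\gamma\begin{pmatrix}f'(U)\big[(\sqrt{1+p}-\sqrt{\ell p}\,)G-\sqrt\ell\,Z_k\big]\\[2pt]\sqrt{v-1}\,H+H'\end{pmatrix}$$
up to a vector of $L^2$ norm at most $3\varepsilon\sqrt{m\gamma}$. Our choice of $p$ makes $(\sqrt{1+p}-\sqrt{\ell p})^2=1-\ell$. Therefore
$$e_k\le\gamma\Big(\sqrt{b+b\ell(r_k-1)+(1-b)v}+3\varepsilon\Big)^2+o(1).$$

Apply Lemma 1, let $m\to\infty$, and let $\gamma\downarrow\delta_K$ with $P$ fixed. The strong user then attains $\delta_K$ exactly. Since $v$ may be taken arbitrarily close to $\ell^{-b/(1-b)}$ and $\varepsilon$ arbitrarily small, the proposition follows. ∎

*Proof of Theorem 1 and the corollaries.* As $P\to\infty$ we have $a\to1$ and $R\to r$, so Theorem 3 gives $\liminf\Delta(P)/\delta_2\ge c(b,r)$. In Proposition 1, take $\ell=(r-1)^{b-1}$ if $r>2$, and let $\ell\uparrow1$ if $r\le2$. This gives the matching upper bound.

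For Corollary 1, the function $c(b,r)/r^b$ increases from $1$ on $(1,2]$. For $r\ge2$ its derivative has the sign of $(r-1)^{b-1}-b$, and it tends to $1$ at infinity. Evaluating it at the critical point gives the stated value.

For Corollary 2, apply Theorem 3 to each pair of users $(k,K)$, and let $\ell\uparrow1$ in Proposition 1. ∎

## V. Affine Receivers

In separation and in the hybrid schemes of [5], [7], [8], the weak user decodes an index and then applies an affine estimator. No receiver of this kind can approach the results above.

**Proposition 2.** Consider two-user codes whose strong-user distortion tends to $\delta_2$. Suppose the encoder forms an index $J$ from a set of size $e^{O(m)}$, and the weak user forms an estimate $\hat J$ in that set with $\Pr(\hat J\ne J)\to0$. Suppose also that $\hat S_1$ is affine in $Y_1$ for each value of $\hat J$. Then the weak user's distortion is at least $1-b-o(1)$.

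*Proof.* Let $x=2H(J)/n$. Fano's inequality gives $I(J;Y_1)=H(J)-o(m)$, while $I(J;Y_2)\le H(J)$. The conditional entropy power inequality and (5) then give
$$N_1-N_2\le\frac{e^{2h(Y_1|J)/n}-e^{2h(Y_2|J)/n}}{2\pi e}\le(N_1-N_2)e^{-x}+o(1).$$
Thus $H(J)=o(m)$, and by Fano's inequality again $I(S;\hat J)\le H(\hat J)=o(m)$.

By Talagrand's inequality, $S$ is within mean squared distance $o(m)$ of a standard Gaussian vector independent of $\hat J$. Given $\hat J$, the estimate lies in an affine subspace of dimension at most $n$. A standard Gaussian vector has mean squared distance at least $m-n$ from any such subspace. ∎

At the strong-user-optimal point, the codes of Theorem 2 therefore improve on all such schemes by a factor of order $P^b$.

## VI. Concluding Remarks

Under bandwidth compression, exact optimality at one noise level does not force a threshold effect. For any number of users and any power, the weaker users can stay within a factor $4$ of their Shannon limits. At high power, the least distortion of a weak user is asymptotic to $c(b,r)\delta_2$.

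These results do not characterize the whole distortion region. We have not found the exact value of $\Delta(P)$ at finite power. Nor have we found the tradeoff when the strong user accepts a fixed loss. In that case its estimation error need not be nearly white and Gaussian, and step (6) of the converse is no longer tight.

## Appendix

*Proof of Lemma 1.* The encoder may randomize, since one discarded source sample supplies a uniform random variable. By Talagrand's inequality, it can convert each source block into a copy of $\tilde S$ with mean squared error at most $m\eta$. By the triangle inequality, it suffices to convey $N$ independent copies of $\tilde S$ with errors close to $e_k$. Project the optimal estimators onto a large ball, which changes their errors by an arbitrarily small amount.

Choose $R_0$ strictly between $I(\tilde S;W)$ and $I(W;Y_K)$. Draw $\lceil e^{NR_0}\rceil$ codewords $W^N(J)$ independently from $P_W^N$. Consider the ideal experiment in which $J$ is uniform and $(\tilde S^N,X^N)$ is generated memorylessly from $W^N(J)$.

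Averaged over codebooks, all sequences in this experiment are i.i.d. with the prescribed joint law. The channel coding theorem lets user $K$ recover $J$. The soft covering lemma [20], [16] states that, because $R_0>I(\tilde S;W)$, the expected total variation distance between the law of $\tilde S^N$ given the codebook and $P_{\tilde S}^N$ tends to zero.

The actual encoder draws $(J,X^N)$ from the ideal conditional law given $\tilde S^N$. For some sequence of codebooks, with probability tending to one, $J$ is then decoded and the empirical errors and power are close to their nominal values. The encoder sends zero if the empirical power is too large.

The exceptional event contributes vanishing distortion, since the estimates are bounded and $|\tilde S^N|^2/N$ is uniformly integrable. Leaving an arbitrarily small fraction of blocks unsent restores the exact power constraint and accommodates all large source lengths. ∎

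*Proof of Lemma 2.* Suppose a square integrable vector is observed coordinatewise in standard Gaussian noise with SNRs $\lambda_i>0$, and let $C$ be its posterior covariance matrix. The mutual information satisfies [21], [22]
$$\frac{\partial I}{\partial\lambda_i}=\frac12\mathbb E\,C_{ii},\qquad\frac{\partial^2I}{\partial\lambda_i\partial\lambda_j}=-\frac12\mathbb E\,C_{ij}^2.$$
Let $g(\tau)=\mathcal I(t-\tau(t-t'),\tau s)$ for $0\le\tau\le1$, and put
$$\mathsf M=C^{1/2}\,\mathrm{diag}\big(-(t-t')I_n,\ sI_m\big)\,C^{1/2}.$$
For $\tau>0$ we have $g'=\frac1m\mathbb E\operatorname{tr}\mathsf M$ and $g''=-\frac1m\mathbb E\operatorname{tr}\mathsf M^2$.

The matrix $\mathsf M$ has at most $m$ positive eigenvalues, so $\operatorname{tr}\mathsf M^2\ge(\operatorname{tr}\mathsf M)_+^2/m$. Jensen's inequality gives $g''\le-(g')_+^2$. Thus $g$ is concave, and $e^g$ is concave on the initial interval where $g$ increases. It follows that
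$$e^{g(1)-g(0)}\le\max\{1,\ 1+g'(0+)\}.$$
For square integrable inputs, mutual information and mean squared error are continuous in the SNRs. Hence $m\,g'(0+)=s\,\mathrm{mmse}(T|A_t)-(t-t')\,\mathrm{mmse}(A|A_t)$, which completes the proof. ∎
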